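\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the orientations of Hamilton cycles in a random regular digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be an arbitrary orientation of the $n$-cycle. We show that, for every fixed $d\ge4$, the random $d$-regular digraph on $n$ vertices contains a copy of $C$ a.a.s. For $d=3$ there is a phase transition: $C$ is a.a.s.\ present if the proportion of its vertices that are sources or sinks tends to a limit below $\log(4/3)/\log(3/2)=0.7095\ldots$, and a.a.s.\ absent if the limit is above this value. We also determine the order of magnitude of the number of copies.
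\end{abstract}

\section{Introduction}

In the binomial random digraph $\cD_{n,p}$, the last obstacle to a directed Hamilton cycle is a vertex of in- or out-degree zero (Frieze~\cite{F1}). Random regular models have no such vertices, and there a constant degree is enough. Robinson and Wormald~\cite{RW1,RW2} proved that the random $d$-regular graph is a.a.s.\ Hamiltonian for every $d\ge3$. Cooper, Frieze and Molloy~\cite{CFM} proved that the random $d$-regular digraph a.a.s.\ has a directed Hamilton cycle for $d\ge3$, and a.a.s.\ has none for $d=2$. Many related results are collected in~\cite{F2}.

The other orientations of the cycle are by now well understood in $\cD_{n,p}$. Ferber and Long~\cite{FL} conjectured that none of them needs more arcs than the directed cycle does. Frieze, P\'erez-Gim\'enez and Pra\l{}at~\cite{FPP} showed that nontrivial periodic orientations need only about half as many. They asked which orientations appear at a given density, and how many copies there are. Montgomery~\cite{M} proved the Ferber--Long conjecture and found the sharp threshold of every orientation. In all these results the average degree is logarithmic, and the orientation affects the threshold through vertices of low degree. The proofs for general orientations use McDiarmid's coupling~\cite{McD}, which needs independent arcs. An auxiliary lemma in~\cite{FPP} has bounded average degree, but it concerns periodic patterns in a model built from the period. We know of no earlier existence result for a non-directed Hamilton cycle in a random regular digraph of fixed degree.

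Here we solve the problem in the regular model, for arbitrary orientations and for all fixed $d\ge3$, apart from a window of width $o(n)$ when $d=3$. Degree four suffices for every orientation. In degree three there is a phase transition, governed only by the number of changes of direction. Its direction is opposite to that in $\cD_{n,p}$: the alternating cycle, which there appears long before the directed cycle, is now the one that is missing.

Section~\ref{sec:results} contains the definitions and the main results, and Section~\ref{sec:idea} reduces them to two lemmas. These are proved in Sections~\ref{sec:struct} and~\ref{sec:low}, and combined in Section~\ref{sec:count}.

\section{Definitions and Main Results}\label{sec:results}

\subsection{Random Regular Digraphs}

A digraph is \emph{$d$-regular} if all its in- and out-degrees equal $d$. We write $\cR_{n,d}$ for a uniformly random $d$-regular digraph on $[n]=\{1,\dots,n\}$ without loops or parallel arcs. Directed cycles of length two are allowed, although the results and proofs are unchanged if they are forbidden.

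\subsection{Asymptotic Notation and Convention}

The degree $d$ is fixed and $n\to\infty$. An event holds \emph{a.a.s.}\ if its probability tends to $1$. Logarithms are natural, and $(x)_k=x(x-1)\cdots(x-k+1)$. The letter $\kappa$ denotes a large constant, depending only on $d$, whose value may change from one occurrence to the next.

\subsection{Orientations and Patterns}

Throughout, $C=C_n$ is an orientation of the $n$-cycle, chosen before the random digraph is drawn. A vertex of $C$ is a \emph{turn} if it is a source or a sink, and is \emph{straight} otherwise. Let $s=s(C)$ be the number of turns, and put
\[
\alpha_*=\frac{\log(4/3)}{\log(3/2)}=0.7095\ldots
\]
As in~\cite{FPP}, for a \emph{pattern} $\pi\in\{\rightarrow,\leftarrow\}^k$ and $k\mid n$, a \emph{$\pi$-Hamilton cycle} is one whose orientation consists of $n/k$ repetitions of $\pi$. Let $\alpha(\pi)$ be its proportion of turns.

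\subsection{Results}

\begin{thm}\label{thm:4}
Fix $d\ge4$. For every sequence of oriented $n$-cycles $C$, a.a.s.\ $\cR_{n,d}$ contains a copy of $C$.
\end{thm}

\begin{thm}\label{thm:3}
Fix $\eps>0$, and let $C$ be any sequence of oriented $n$-cycles.
\begin{enumerate}[(a)]
\item If $s(C)\le(\alpha_*-\eps)n$, then a.a.s.\ $\cR_{n,3}$ contains a copy of $C$.
\item If $s(C)\ge(\alpha_*+\eps)n$, then $\cR_{n,3}$ contains a copy of $C$ with probability $e^{-\Omega(n)}$.
\end{enumerate}
\end{thm}

Almost all orientations have $(1/2+o(1))n$ turns, so they fall under (a). Since $\alpha_*$ is irrational, every periodic pattern is decided as well.

\begin{cor}
Let $\pi$ be a fixed pattern of length $k$, and let $k\mid n$. The probability that $\cR_{n,3}$ has a $\pi$-Hamilton cycle tends to $1$ if $\alpha(\pi)<\alpha_*$, and to $0$ otherwise.
\end{cor}

For example, $(\rightarrow,\rightarrow,\leftarrow)$ appears in $\cR_{n,3}$, while $(\rightarrow,\leftarrow)$ and $(\rightarrow,\rightarrow,\leftarrow,\rightarrow,\leftarrow)$ do not. The existence statements follow from a counting result.

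\begin{thm}\label{thm:count}
Under the hypotheses of Theorem~\ref{thm:4} or Theorem~\ref{thm:3}(a), let
\[
\nu=\frac{\sqrt n}{|\Aut(C)|}\left(\frac{(d-1)^{d-1}}{d^{d-2}}\right)^{n}\left(1-\frac1d\right)^{s(C)}.
\]
For any $\omega=\omega(n)\to\infty$, a.a.s.\ the number of copies of $C$ in $\cR_{n,d}$ lies between $\nu/\omega$ and $\omega\nu$.
\end{thm}

\begin{remark}
For $d=2$, the first moment~\eqref{eq:EX} below excludes every orientation with at least $\log_2n$ turns.
\end{remark}

\section{Idea of the Proof}\label{sec:idea}

We use the configuration model. Let $N=dn$. Give each vertex of $[n]$ a set of $d$ out-points (of sign $+$) and $d$ in-points (of sign $-$). A uniformly random bijection $\sigma$ from the out-points to the in-points defines a multi-digraph $D(\sigma)$. Conditioned on having no loops or parallel arcs, $D(\sigma)$ is distributed as $\cR_{n,d}$. The conditioning event has probability bounded away from zero, so it is enough to work with $\sigma$.

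Split each arc of $C$ into two \emph{half-arcs}, of sign $+$ at the tail and $-$ at the head. For a half-arc $h$, let $\bar h$ be the other half of the same arc, and let $h^*$ be the other half-arc at the same vertex. A \emph{placement} consists of a bijection $V(C)\to[n]$ and a sign-preserving injection that sends the half-arcs at each vertex to points of its image. We say that $\sigma$ \emph{contains} the placement if it matches the two halves of every arc. Let $X$ be the number of placements contained in $\sigma$. If $D(\sigma)$ has no parallel arcs, then $X$ is $|\Aut(C)|$ times the number of copies of $C$. We have
\begin{equation}\label{eq:EX}
\ex X=\frac{n!\,(d^2)^{n-s}\,(d(d-1))^{s}}{(N)_n}
=\Theta(\sqrt n)\left(\frac{(d-1)^{d-1}}{d^{d-2}}\right)^{n}\left(1-\frac1d\right)^{s}.
\end{equation}
For $d=3$ this is $\Theta(\sqrt n)(3/2)^{\alpha_*n-s}$, which proves Theorem~\ref{thm:3}(b). For the remaining statements we may pass to subsequences, so from now on we assume that
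\begin{equation}\label{eq:ass}
s/n\to\alpha,\qquad\text{and either $d\ge4$, or $d=3$ and $\alpha<\alpha_*$.}
\end{equation}
In particular, $\ex X$ grows exponentially.

Small subgraph conditioning~\cite{RW1,RW2,J} would now require $\ex X^2$ up to a factor $1+o(1)$. This quantity depends on how the subpaths of $C$, of all lengths, match one another, and for a general $C$ it does not reduce to a sum over boundedly many parameters. We replace its evaluation by two estimates that hold for all orientations. The first needs only exponential accuracy. Let $Y_k$ be the number of ordered pairs of placements contained in $\sigma$ that have exactly $n-k$ pairs of $\sigma$ in common.

\begin{lem}\label{lem:overlap}
Assume~\eqref{eq:ass}. For every fixed $\eta>0$,
\[
\sum_{k:\ |k/n-(1-1/d)|\ge\eta}\ex Y_k=o\big((\ex X)^2\big).
\]
\end{lem}

For the second, regard $L=X/\ex X$ as a function on the symmetric group $S_N$. Write $L=\sum_kL_k$, where the \emph{level} $L_k$ is the orthogonal projection of $L$ onto the isotypic components of the partitions $\lambda\vdash N$ with $\lambda_1=N-k$. Informally, $L_k$ is the part of $L$ that depends on $k$ arcs at a time.

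\begin{lem}\label{lem:low}
For every $d\ge3$ there is $\eps>0$ such that, for all large $n$ and all $C$, we have $\ex L_k^2\le\kappa\,(0.95)^k$ for $1\le k\le\eps n$.
\end{lem}

Lemma~\ref{lem:overlap} implies that a random switching barely changes $X$, and hence that the levels above $\eps n$ are negligible. By Lemma~\ref{lem:low}, $L$ is then close to the sum of its first few levels. By symmetry, that sum is a.a.s.\ a function of the numbers of short cycles, and the proof can be finished as in Janson~\cite{J}. Orthogonal expansions were used to count spanning subgraphs of denser random graphs in~\cite{J2}, and bounds in the style of Lemma~\ref{lem:low} are the subject of the low-degree method in statistics~\cite{KWB}.

\section{Structural Ingredients}\label{sec:struct}

In this section we study pairs of placements and prove Lemma~\ref{lem:overlap}.

\subsection{Pieces}

Take two independent uniform placements. They define a uniform permutation $\varphi$ of $V(C)$: vertex $i$ of the first and vertex $\varphi(i)$ of the second have the same image. Suppose that $\varphi(i)=j$, and prescribe a sign-preserving matching of size $r$ between the half-arcs at $i$ and those at $j$. Let $p_r(i,j)$ be the probability that exactly these pairs of half-arcs receive the same point:
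\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccc}
\text{$i$ and $j$}&p_0&p_1&p_2\\\hline
\text{both straight}&\frac{(d-1)^2}{d^2}&\frac{d-1}{d^2}&\frac1{d^2}\\
\text{one straight, one a turn}&\frac{d-2}d&\frac1d&\\
\text{two sources or two sinks}&\frac{(d-2)(d-3)}{d(d-1)}&\frac{d-2}{d(d-1)}&\frac1{d(d-1)}\\
\text{a source and a sink}&1&&
\end{array}
\]
Fix $0<y<d^2$ and $0<z<d(d-1)$. Let $y_i=y$ if $i$ is straight and $y_i=z$ if $i$ is a turn, and put $w_r(i,j)=\sqrt{y_iy_j}\,p_r(i,j)$. Then $w_2(i,j)\le\theta^2$ for some $\theta=\theta(y,z)<1$.

A \emph{piece} is a triple $(I,I',\psi)$, where $I,I'$ are subpaths of $C$ (possibly single vertices) and $\psi:I\to I'$ is an isomorphism of digraphs. Its weight is $w(I,I',\psi)=\prod_{i\in I}w_{\deg_I(i)}(i,\psi(i))$. A \emph{segmentation} of $C$ is a set of $k\ge1$ subpaths obtained by cutting $k$ arcs. Let $W_k$ be the sum of the products of weights, over all sets of $k$ pieces whose first paths form a segmentation and whose second paths form a segmentation.

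Two placements can lie in a common $\sigma$ exactly when, for every arc of the first and every arc of the second, the tail points coincide if and only if the head points do. If $n-k$ arcs are shared, then both placements lie in $\sigma$ with probability $1/(N)_{n+k}$. For $k\ge1$, the permutation $\varphi$ and the set of shared arcs are described by $k$ pieces as above. Therefore
\begin{equation}\label{eq:Yk}
\frac{\ex Y_k}{(\ex X)^2}=\frac{(N)_n^2}{(N)_{n+k}}\cdot\frac{W_k}{n!\,y^{n-s}z^s}
=\binom Nn\binom{N-n}{k}^{-1}\frac{W_k}{k!\,y^{n-s}z^s}.
\end{equation}

\subsection{An entropy bound}

Let $u=(u_e)$ be a nonnegative vector indexed by the arcs of $C$, with $\sum_eu_e^2=1$. For a half-arc $h$ of $e$, write $u(h)=u_e$. For a subpath $I$, let $u(I)=u_eu_f$, where $e$ and $f$ are the arcs just before and just after $I$. For two such vectors, put
\[
F(u,u')=\sum_{(I,I',\psi)}w(I,I',\psi)\,u(I)\,u'(I').
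\]
We call $(y,z,K)$ \emph{admissible} if $F(u,u')\le K$ for all $C$, $u$ and $u'$.

\begin{lem}\label{lem:entropy}
If $(y,z,K)$ is admissible, then $W_k\le e^{o(n)}k!\,K^k$, uniformly for $1\le k\le n$.
\end{lem}

\begin{proof}
Fix a large integer $\ell$, and let $|I|$ be the number of vertices of $I$. We sort the subpaths into a bounded number of classes. Those with $|I|>\ell$ form one class, called \emph{long}. The others are sorted by their isomorphism type, with each end marked as a source, a sink or a straight vertex of $C$. There are numbers $c_{ab}\ge0$ such that
\[
\sum_\psi w(I,I',\psi)\le c_{ab}\,\theta^{|I|+|I'|}\qquad\text{for $I$ in class $a$ and $I'$ in class $b$},
\]
with equality unless both classes are long. In that case we can take $c_{ab}=c$, independent of $\ell$, because all internal vertices of a piece have weight at most $\theta^2$.

Fix the number $n_{ab}$ of pieces with each pair of classes; there are $n^{O(1)}$ choices. Put $n_a=\sum_bn_{ab}$ and $n'_b=\sum_an_{ab}$. Let $Z$ and $Z'$ be the numbers of segmentations with class sizes $(n_a)$ and $(n'_b)$, and assume both are nonzero. The contribution to $W_k$ is at most
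\begin{equation}\label{eq:table}
(\theta^nZ)(\theta^nZ')\prod_an_a!\prod_bn'_b!\prod_{a,b}\frac{c_{ab}^{n_{ab}}}{n_{ab}!}.
\end{equation}

Choose one of the $Z$ segmentations uniformly. Let $\rho_I$ be the probability that it contains $I$, and let $x_e$ be the probability that it cuts $e$. List the arcs clockwise. Reveal the first cut arc, and then, for each $e$ in turn, the path that follows $e$ if $e$ is cut. Whether $e$ is cut is known by the time $e$ is reached. So the chain rule for entropy gives
\[
\log Z\le\log n-\sum_I\rho_I\log\rho_I+\sum_ex_e\log x_e .
\]
Set $u_e=\sqrt{x_e/k}$, and let $U_a$ be the sum of $\theta^{|I|}u(I)$ over class $a$. We have $\sum_I\rho_I|I|=n$ and $\sum_I\rho_I\log u(I)=\sum_ex_e\log(x_e/k)$. By Jensen's inequality within each class,
\[
\log\frac{\theta^nZ}{nk^k}\le\sum_I\rho_I\log\frac{\theta^{|I|}u(I)}{\rho_I}\le\sum_an_a\log\frac{U_a}{n_a}.
\]
Define $u'$ and $U'_b$ from $Z'$ in the same way. By Stirling's formula and the multinomial theorem, \eqref{eq:table} is at most
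\[
n^{O(1)}\,k!^2\prod_{a,b}\frac{(c_{ab}U_aU'_b)^{n_{ab}}}{n_{ab}!}\le n^{O(1)}\,k!\Big(\sum_{a,b}c_{ab}U_aU'_b\Big)^k.
\]
For every $j$, Cauchy--Schwarz gives $\sum_{|I|=j}u(I)\le1$. Hence the last sum is at most $F(u,u')+c\,\theta^{2\ell}/(1-\theta)^2$. As $\ell$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Admissible triples}

The next lemma removes all dependence on the orientation. Define
\[
K_T(y)=\frac{(d-1)^2y}{d^2-y},\qquad K_S(z)=\frac zd+\frac{(d-2)^2z}{d(d-1)-z}.
\]
At the argument $d(1+t)$ these take the values
\begin{equation}\label{eq:Kt}
K_T=(1+t)\Big(d-1+t+\frac{t^2}{d-1-t}\Big),\qquad K_S=(1+t)\Big(d-1+t+\frac{t^2}{d-2-t}\Big).
\end{equation}

\begin{lem}\label{lem:crit}
Suppose that $d/4\le z\le y$. Put $K=K_S(z)$, $\delta=K-K_T(y)$, $\Pi=yz/d^2$ and $A=K+\delta-\Pi$. If $\delta\ge0$ and
\begin{equation}\label{eq:crit}
A+3\Pi-z-\frac{(d-1)^2y}{d^2+y}\le2\sqrt{A^2-(d-2)^2\Pi},
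\end{equation}
then $(y,z,K)$ is admissible.
\end{lem}

\begin{proof}
Let $\Omega$ be the set of ordered pairs $(h,h')$ of half-arcs of equal sign. Write $i,j$ for their vertices. We define two symmetric matrices and a vector on $\Omega$. The matrix $\mathbf R$ is the involution $(h,h')\mapsto(\bar h,\bar h')$. The matrix $\mathbf P$ has entry $w_2(i,j)$ between $(h,h')$ and $(h^*,h'^*)$ whenever the latter is in $\Omega$, and is zero elsewhere, so $\|\mathbf P\|<1$. The vector is $\xi(h,h')=w_1(i,j)u(h^*)u'(h'^*)$.

A piece with at least one arc can be traversed from either end. So such pieces contribute to $F$ at most
\[
\tfrac12\sum_{m\ge0}\ip{\xi}{\mathbf R(\mathbf{PR})^m\xi}=\tfrac12\ip{\xi}{f},\qquad\text{where } f=(\mathbf R-\mathbf P)^{-1}\xi .
\]
Write $f=f_++f_-$ with $\mathbf Rf_\pm=\pm f_\pm$. Since $\mathbf I\pm\mathbf P$ are positive definite,
\[
\ip{\xi}{(\mathbf I-\mathbf P)^{-1}\xi}\ge2\ip{\xi}{f_+}-\ip{f_+}{(\mathbf I-\mathbf P)f_+}
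=\ip{\xi}{f}+\ip{f_-}{(\mathbf I+\mathbf P)f_-}\ge\ip{\xi}{f}.
\]
Thus $F$ is at most $\frac12\ip{\xi}{(\mathbf I-\mathbf P)^{-1}\xi}$ plus the contribution of the one-vertex pieces. This bound is a sum over pairs of vertices $(i,j)$, in which their order along $C$ plays no role.

Let $T+\Delta$ and $T-\Delta$ be the sums of $u(h)^2$ over the half-arcs at straight vertices of sign $-$ and $+$, respectively, and put $S=1-T$. The half-arcs of each sign have total $1$. So the sums over sources and over sinks are $S+\Delta$ and $S-\Delta$, and $|\Delta|\le\min\{S,T\}$. The sum of $u(\{i\})$ is at most $\gamma=\sqrt{T^2-\Delta^2}$ over straight vertices, and at most $S$ over turns. Define $T',S',\Delta',\gamma'$ from $u'$, and put $r=y/d^2$, $\beta=(d-2)\sqrt\Pi$ and $K_T=K_T(y)$.

For two straight vertices we have $w_2=r$ and $w_1^2=rw_0$, so these pairs contribute at most
\[
w_0\gamma\gamma'+\frac{rw_0}{1-r^2}(TT'+\Delta\Delta'+r\gamma\gamma')=\frac{K_T}{1+r}(\gamma\gamma'+rTT'+r\Delta\Delta').
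\]
Pairs consisting of a straight vertex and a turn contribute at most
\[
\beta(\gamma S'+S\gamma')+\Pi(TS'+ST'+2\Delta\Delta').
\]
With $p_0,p_1,p_2$ from the third row of the table, pairs of turns contribute at most
\[
\frac z2\big((1+p_0)SS'-(1-p_0)\Delta\Delta'\big)+\frac{z^2p_1^2}{1-zp_2}(SS'+\Delta\Delta')=KSS'+(K-z)\Delta\Delta'.
\]
Now use $K=K(T+S)(T'+S')$ and $\gamma\gamma'\le TT'-|\Delta\Delta'|$. We obtain
\begin{equation}\label{eq:KF}
K-F\ge\delta TT'+\big((K-\Pi)T-\beta\gamma\big)S'+\big((K-\Pi)T'-\beta\gamma'\big)S-E\,\Delta\Delta',
\end{equation}
where $E=2\Pi+K-z-K_T\frac{1-r}{1+r}$ if $\Delta\Delta'\ge0$, and $E=2\Pi+K-z+K_T$ otherwise.

By~\eqref{eq:Kt}, both $K_T(x)$ and $K_S(x)$ are at least $(x/d)^2+(d-2)x/d$. Cauchy--Schwarz then gives $K\ge\sqrt{KK_T}\ge\Pi+\beta$. So the first three terms on the right of~\eqref{eq:KF} are nonnegative. If $\Delta\Delta'<0$, then $E\ge4\Pi+2\beta-z\ge0$ because $y\ge z\ge d/4$, and we are done.

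If $\Delta\Delta'\ge0$, use $S\ge|\Delta|$, $S'\ge|\Delta'|$ and $(T-|\Delta|)(T'-|\Delta'|)\ge0$ to get
\[
K-F\ge(AT-\beta\gamma)|\Delta'|+(AT'-\beta\gamma')|\Delta|-(E+\delta)\Delta\Delta'.
\]
By Cauchy--Schwarz, $AT-\beta\gamma\ge\sqrt{A^2-\beta^2}\,|\Delta|$, and likewise for the primed quantities. Finally, $E+\delta$ is the left side of~\eqref{eq:crit}. So $F\le K$.
\end{proof}

\begin{lem}\label{lem:families}
Let $z=d(1+t)$. The triple $(y,z,K_S(z))$ is admissible in each of the following cases:
\begin{enumerate}[(i)]
\item $d\ge3$, $-3/4\le t<d-2$ and $y=z$;
\item $d=3$, $2/5<t<1$ and $y=9(13-t)/(37-25t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By~\eqref{eq:Kt}, $\delta\ge0$ and $A=(1+t)(d-2+q)$, where $q=\frac{t^2}{d-2-t}\big(1+\frac1{d-1-t}\big)$. After division by $1+t$, inequality~\eqref{eq:crit} reads
\[
q+1+3t-\frac{(d-1)^2}{d+1+t}\le2\sqrt{q^2+2(d-2)q}.
\]
Since $(d-1)^2/x\ge d-1-x/4$ for $x>0$, the left side is at most $q+\frac{13}4t-\frac34(d-3)$. This settles $t\le0$. For $t>0$ we have $(d-2)q\ge tq+\frac d{d-1}t^2$, so the right side is at least
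\[
2\sqrt{(q+t)^2+\tfrac{d+1}{d-1}t^2}\ \ge\ q+t+t\sqrt{\tfrac{3(d+1)}{d-1}}.
\]
As $t<d-2$, it remains to check that $\frac94-\frac{3(d-3)}{4(d-2)}\le\sqrt{3(d+1)/(d-1)}$. This is true for $d=3,4,5$, and for $d\ge6$ the left side is at most $27/16<\sqrt3$.

(ii) Here $y<9$, $K=t+\frac2{1-t}$ and $\delta=t-\frac16$. Also
\begin{equation}\label{eq:rho}
\frac yz-1=\frac{(5t-1)(5t-2)}{(37-25t)(1+t)}\in\Big(0,\frac12\Big],
\end{equation}
since the numerator lies in $(0,12]$ and the denominator is at least $24$. Put $v=1-t\in(0,3/5)$. Then $z=6-3v$, $K+\delta=\frac2v+\frac{11}6-2v$ and $\Pi=\frac{3(2-v)(12+v)}{12+25v}$. Expanding,
\begin{align*}
v(12+25v)\big(A+\tfrac1{15}-3\Pi+z\big)&=24-143.2v+257.5v^2-113v^3,\\
v(12+25v)\big(6A-\tfrac95-5\Pi\big)&=144-381.6v+416v^2-267v^3 .
\end{align*}
The first cubic dominates $(v-3/8)^2(170-113v)\ge0$ coefficient by coefficient. The second is decreasing, as its derivative has negative discriminant, and equals $7.128$ at $v=3/5$. Hence $3\Pi-z\le A+\frac1{15}$ and $A^2-\Pi\ge(A-\frac35)^2$. Moreover $4y/(9+y)\ge\frac{14}{11}$, because $y\ge21/5$. The left side of~\eqref{eq:crit} is therefore at most $2A+\frac1{15}-\frac{14}{11}<2A-\frac65\le2\sqrt{A^2-\Pi}$.
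\end{proof}

\subsection{Concentration of the overlap}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
We have $Y_0=|\Aut(C)|X\le2nX$, so $k=0$ is negligible. Let $H(p)=-p\log p-(1-p)\log(1-p)$. By~\eqref{eq:Yk} and Lemma~\ref{lem:entropy}, every admissible triple gives $\ex Y_k/(\ex X)^2\le e^{n\Psi(k/n)+o(n)}$ for $k\ge1$, where
\[
\Psi(x)=dH\Big(\frac1d\Big)-(d-1)H\Big(\frac x{d-1}\Big)+x\log K-(1-\alpha)\log y-\alpha\log z .
\]
This function is continuous on $[0,1]$. By compactness, it suffices to find for each $x\in[0,1]$ other than $1-1/d$ an admissible triple with $\Psi(x)<0$. We use Lemma~\ref{lem:families}(ii) when $d=3$ and $t>2/5$, and Lemma~\ref{lem:families}(i) otherwise.

For $x=0$, let $t\to d-2$. Then $\Psi(0)$ tends to $\log(d^{d-1}/(d-1)^d)$ if $d\ge4$, and to $(\alpha-\alpha_*)\log(3/2)$ if $d=3$. Both limits are negative.

Now let $x>0$. As $t$ runs over $[-3/4,d-2)$, the value $K=K_S(d(1+t))$ increases from below $d-2$ to infinity, and $K=d-1$ at $t=0$. So there is $t\ne0$ with $K=(d-1-x)/x$, and for this $t$,
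\[
\Psi(x)=-\phi(t)-(1-\alpha)\log\frac yz,\qquad\phi(t)=\log(1+t)+(d-1)\log\frac{(d-1)(1+K)}{dK}.
\]

Suppose that $d\ge4$, so that $y=z$. With $m=d-2$ we have $K=(1+t)(m^2+m-t)/(m-t)$ and
\[
(1+t)(1+K)\,\phi'(t)=1+t-m+m^2\cdot\frac{1+t}{m^2+m-t}\cdot\frac{m^2-1-t}{m-t}.
\]
Both fractions are positive and increasing, because $m^2-1>m$. The right side vanishes at $t=0$, so $\phi'(t)$ has the sign of $t$. Thus $\phi(t)>\phi(0)=0$.

Suppose that $d=3$. Then $e^{-\phi(t)}=1+U$, where
\[
U=\frac{t^2(-3+9t-4t^2)}{4(3-t^2)^2}.
\]
For $t\le2/5$ we have $U<0$ and $y=z$, as required. For $t>2/5$, put $\rho=y/z\in(1,3/2]$. By~\eqref{eq:rho},
\[
\rho-1-4U=\frac{3(1-t)^2\,(6-33t+36t^2+36t^3-25t^4)}{(37-25t)(1+t)(3-t^2)^2}.
\]
This is positive, since $6-33t+36t^2\ge-25/16$, while $t^3(36-25t)\ge1.664$ on $[2/5,1]$. The concave function $\rho^{1-\alpha_*}$ agrees with $1+(\rho-1)/4$ at $\rho=1$ and at $\rho=3/2$. Therefore $1+U\le\rho^{1-\alpha_*}$, and $\Psi(x)\le(\alpha-\alpha_*)\log\rho<0$.
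\end{proof}

\section{Low Levels}\label{sec:low}

In this section we prove Lemma~\ref{lem:low}. Throughout, $1\le k\le\eps n$ with $\eps=\eps(d)$ small, and $\kappa$ does not depend on $\eps$. The distribution with density $L$ is the \emph{planted model}: choose a uniform placement, and then a uniform $\sigma$ containing it. The facts about representations of $S_N$ that we use can be found in~\cite{D}.

\subsection{Slots and links}

For a $k$-tuple $p$ of distinct out-points and a $k$-tuple $q$ of distinct in-points, let $G(p,q)$ be the planted probability that $\sigma(p_j)=q_j$ for all $j$. Write $G\equiv G'$ if $G-G'$ is a sum of functions, each of which ignores one of the $2k$ coordinates.

\begin{lem}\label{lem:planch}
If $G\equiv G'$, then $\ex L_k^2\le\binom Nk\sum_{p,q}G'(p,q)^2$.
\end{lem}

\begin{proof}
By Plancherel's formula, $\ex L_k^2=\sum_{\lambda_1=N-k}\dim\lambda\cdot\|\ex[L\rho_\lambda]\|_{HS}^2$, where $\rho_\lambda$ is the irreducible representation indexed by $\lambda$. Let $\bar\lambda\vdash k$ be $\lambda$ without its first row. Then $\dim\lambda\le\binom Nk\dim\bar\lambda$. By Young's rule, $\rho_\lambda$ occurs $\dim\bar\lambda$ times in the permutation representation $\rho$ on $k$-tuples, and does not occur in that on $(k-1)$-tuples. Let $\mathbf O$ be the orthogonal projection onto these components of $\rho$. Since $G$ is the matrix of $\ex[L\rho]$, we get $\ex L_k^2\le\binom Nk\|\mathbf OG\mathbf O\|_{HS}^2$. Finally, $\mathbf O$ kills every function that ignores a coordinate, so $\mathbf OG\mathbf O=\mathbf OG'\mathbf O$.
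\end{proof}

We think of the coordinates as $2k$ \emph{slots}, joined in pairs by $k$ \emph{arc links}. A \emph{signing} $o$ gives sign $+$ to one slot of each arc link and $-$ to the other. Given $o$, a pair $(p,q)$ is an assignment of distinct points of the correct signs to the slots. It defines a partition $\cP$ of the slots, according to the vertices that contain these points. It will be convenient to average over all $2^k$ signings.

For a pair $B$ of slots, let $d_B=d-1$ if their signs agree and $d_B=d$ otherwise. Let $\cM$ be a partial matching on the slots, viewed as a partition into $v=2k-|\cM|$ blocks. For a set $\mathcal A$ of arc links, let $\emb(\cM,\mathcal A,o)$ count the sign-preserving injections from slots to half-arcs of $C$ with two properties: two slots go to the same vertex if and only if they are paired in $\cM$, and each link of $\mathcal A$ goes to the two halves of one arc. Define
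\begin{equation}\label{eq:g}
g(\cM,o)=\sum_{\mathcal A}\frac{\emb(\cM,\mathcal A,o)}{(N-n)_{k-|\mathcal A|}\,(n)_v\,d^v\prod_{B\in\cM}d_B},
\end{equation}
and let $g(\cP,o)=0$ if $\cP$ has a block of size at least $3$.

We claim that $G\equiv g(\cP,o)$. Indeed, $G$ is the sum over $\mathcal A$ of $1/(N-n)_{k-|\mathcal A|}$ times the probability that the placement contains the pairs in $\mathcal A$ and avoids the points of all other slots. Up to $\equiv$, we may replace the indicator that a point is avoided by minus the indicator that it is used. There is an even number of such points, and we arrive at~\eqref{eq:g}.

For a set $J$ of slots, obtain $\cP^J$ from $\cP$ by making every slot of $J$ a singleton. This partition ignores the coordinates in $J$, so
\begin{equation}\label{eq:ghat}
G\equiv\hat g(\cP,o):=\sum_J(-1)^{|J|}g(\cP^J,o).
\end{equation}
If $\cP$ has a singleton, then the terms cancel in pairs and $\hat g=0$. The other partitions will be handled through the functions
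\[
\Phi_\cM(o)=N^k\sum_{\cM'\subseteq\cM}(-1)^{|\cM\setminus\cM'|}g(\cM',o),
\qquad\text{with norm}\quad\|\Phi_\cM\|^2=\sum_o\Phi_\cM(o)^2\prod_{B\in\cM}d_B .
\]
Call the pairs of $\cM$ \emph{vertex links}. Together with the arc links they form a multigraph $\Lambda(\cM)$ on the slots. Its components are paths and cycles on which the two kinds of link alternate.

\subsection{A contraction}

Identify the half-arcs of either sign with the $n$ arcs of $C$, and give $\mathbb R^n$ the inner product $\frac1n\sum_ef_eg_e$. Let $\mathbf F$ be the projection onto the constants, and let $\mathbf Q=\mathbf I+\mathbf F/(d-1)$. Consider a vertex link $B$ whose slots have signs $\iota$ and $\iota'$. For $f$ defined on the half-arcs of sign $\iota$, and $h$ of sign $\iota'$, let $(\mathbf J_{\iota'\iota}f)(h)=f(h^*)$ if $h^*$ has sign $\iota$, and $0$ otherwise. Put $\mathbf V_{\iota'\iota}=\mathbf J_{\iota'\iota}/d_B-\mathbf F/d$.

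\begin{lem}\label{lem:contract}
For each sign $\iota$ and each $f$, we have $\sum_{\iota'}d_B\,\|\mathbf Q^{1/2}\mathbf V_{\iota'\iota}\mathbf Q^{1/2}f\|^2\le\frac{11}{12}\|f\|^2$.
\end{lem}

\begin{proof}
Write $g=\mathbf Q^{1/2}f=g_S+g_T$, where $g_S$ is supported on the half-arcs at turns and $g_T$ on those at straight vertices. Let $m_S$ and $m_T$ be their means. Then $\|f\|^2=\|g\|^2-(m_S+m_T)^2/d$. The map $\mathbf J_{\iota'\iota}$ rearranges the entries of $g_S$ and kills $g_T$ if $\iota'=\iota$, and does the reverse otherwise. Expanding, the left side of the lemma equals
\[
\frac{\|g_S\|^2}{d-1}+\frac{\|g_T\|^2}{d}-\frac{2m_Sm_T}{d(d-1)}+\frac{m_S^2}{d(d-1)^2}.
\]
Since $|m_S|+|m_T|\le\|g\|$, this is smaller than $\|f\|^2$ by at least
\[
\Big(1-\frac1{d-1}-\frac1d-\frac1{d(d-1)^2}\Big)\|g\|^2\ge\frac{\|g\|^2}{12}\ge\frac{\|f\|^2}{12}.\qedhere
\]
\end{proof}

\subsection{Paths and cycles}

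\begin{lem}\label{lem:key}
If $\Lambda(\cM)$ has $c$ components, then $\|\Phi_\cM\|\le\kappa^c(0.97)^k$.
\end{lem}

\begin{proof}
We first remove the falling factorials in~\eqref{eq:g}. Let $a=n/\Gamma_1$ and $b=(N-n)/\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ are independent Gamma variables of shapes $n+1$ and $N-n+1$. Then $\ex a^j=n^j/(n)_j$ and $\ex b^j=(N-n)^j/(N-n)_j$ for $j\le n$.

A \emph{state} $\zeta=(\cM',\mathcal A)$ is a set of links of $\Lambda(\cM)$; the other links are \emph{broken}. A state that contains a whole cycle has $\emb=0$, as $k<n$, and we discard it. The components of any other state are paths, called \emph{strands}. For a strand $R$, let $|R|$ be its number of slots, and let $v(R)$ be $|R|$ minus its number of vertex links. Then $\Phi_\cM=\ex\,\Phi^{a,b}$, where
\begin{equation}\label{eq:Phiab}
\Phi^{a,b}(o)=\sum_\zeta\emb(\zeta,o)\,(-1)^{|\cM\setminus\cM'|}\Big(\frac{bd}{d-1}\Big)^{k-|\mathcal A|}\prod_{R}\frac{a^{v(R)}}{N\prod_{B}d_B}.
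\end{equation}
Here $R$ runs over the strands of $\zeta$, and $B$ over the vertex links of $R$.

A \emph{position} of a strand maps its slots to half-arcs so that arc links go to pairs $\{h,\bar h\}$ and vertex links to pairs $\{h,h^*\}$. A strand has $2n$ positions. Each agrees with exactly one signing of its slots, and covers an interval of $v(R)$ vertices of $C$. The number $\emb(\zeta,o)$ counts the choices of positions that agree with $o$ and cover disjoint intervals.

In particular, $\|\Phi^{a,b}\|\le\kappa^k\max\{1,a\}^{2k}\max\{1,b\}^k$. Let $\eta=\eta(d)>0$ be small. The event $\max\{|a-1|,|b-1|\}>\eta$ has probability $e^{-\Omega(n)}$. By Cauchy--Schwarz it contributes at most $\kappa^ke^{-\Omega(n)}\le(0.97)^k$ to $\|\Phi_\cM\|$, if $\eps$ is small. So we fix $a$ and $b$ within $\eta$ of $1$.

\medskip\noindent\emph{Removing disjointness.}
We use an expansion of Mayer type. Say that $R$ \emph{hits} $R'\ne R$ if the clockwise first vertex of the interval of $R$ lies in the interval of $R'$. When the two first vertices coincide, we also require that $R'$ precedes $R$ in a fixed order of the subpaths of $\Lambda(\cM)$. Some vertex of $C$ is uncovered, since $2k<n$. Starting there, order the strands by their first vertices, breaking ties by the fixed order. A strand hits exactly the earlier strands that it meets. If the intervals are not disjoint, then the earliest strand that hits anything hits exactly one strand. Hence
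\[
\mathbf 1[\text{disjoint}]=\prod_R\Big(1-\sum_{R'}\mathbf 1[R\text{ hits }R']\Big)=\sum_f(-1)^{|\mathrm{dom}f|}\prod_{R\in\mathrm{dom}f}\mathbf 1[R\text{ hits }f(R)],
\]
where $f$ runs over the partial maps from strands to strands that have no cycles.

Insert this into~\eqref{eq:Phiab}. Choose a root slot in each component of $\Lambda(\cM)$. Let $\cT$ consist of the strands that contain a root or lie in the domain or range of $f$, and group the terms by $(\cT,f)$. Deleting the slots of $\cT$ from $\Lambda(\cM)$ leaves at most $2|\cT|$ paths, called \emph{gaps}. Given $(\cT,f)$, the at most $2|\cT|$ links bordering members of $\cT$ are broken, the state inside each gap is arbitrary, and the strands inside gaps are positioned independently. So, up to a constant factor of absolute value at most $\kappa^{|\cT|}$, the $(\cT,f)$-term is a product $\Phi_\cT\prod\Phi_{\rm gap}$. Each factor depends only on the signs of its own slots. Define its norm as before, using its own signings and vertex links. Summing over these signings independently, we see that the term has norm at most $\kappa^{|\cT|}\|\Phi_\cT\|\prod\|\Phi_{\rm gap}\|$.

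\medskip\noindent\emph{The gaps.}
Summing over states and positions gives $\Phi_{\rm gap}=d^{-1}a^j\ip{\mathbf 1}{\mathbf M\mathbf 1}$. Here $j\le2$ counts the slots in no vertex link of the gap, and $\mathbf M$ is the product, along the gap, of the matrices
\[
\mathbf I+\frac b{d-1}\mathbf F\quad\text{for an arc link},\qquad\frac a{d_B}\mathbf J_{\iota'\iota}-\frac{a^2}d\mathbf F\quad\text{for a vertex link}.
\]
In both matrices the first term keeps the link and the second breaks it. For $a=b=1$ they are $\mathbf Q$ and $\mathbf V_{\iota'\iota}$. Since $\|\mathbf F\|,\|\mathbf J_{\iota'\iota}\|\le1$, for small $\eta$ Lemma~\ref{lem:contract} holds for them with $(0.96)^2$ in place of $11/12$. The sign is determined across an arc link and is free across a vertex link. A gap with $r$ slots has at least $r/2-1$ vertex links. Applying the lemma at each of them gives $\|\Phi_{\rm gap}\|\le\kappa(0.96)^{r/2}$.

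\medskip\noindent\emph{The strands of $\cT$.}
Here we bound the $\ell^2$-norm over signings by the $\ell^1$-norm, which is at most a sum over all positions compatible with $f$. Place $f(R)$ before $R$. Then $R$ has at most $2|f(R)|$ positions if $R\in\mathrm{dom}f$, and $2n$ otherwise. As $d_B\ge2$, each position has weight
\[
\frac{a^{v(R)}}{N\prod_B\sqrt{d_B}}\le\frac\kappa N\Big(\frac a{\sqrt2}\Big)^{|R|/2}\le\frac\kappa N(0.96)^{|R|/2}(0.9)^{|R|}.
\]
Altogether, the $(\cT,f)$-term has norm at most
\[
(0.96)^k\prod_{R\in\cT}\kappa(0.9)^{|R|}\prod_{R\in\mathrm{dom}f}\frac{|f(R)|}n .
\]

Fix the set of $m$ strands that lie in the domain or range of $f$. Then $|\mathrm{dom}f|\ge m/2$, so the sum over $f$ of the last product is at most $2^m(2k/n)^{m/2}\le(8\eps)^{m/2}$. There are at most $2k$ subpaths of $\Lambda(\cM)$ with $r$ slots, and at most $r$ of them contain a given root. Therefore
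\[
\|\Phi^{a,b}\|\le(0.96)^k\Big(1+\kappa\sum_rr(0.9)^r\Big)^c\exp\Big(2k\kappa\sqrt{8\eps}\sum_r(0.9)^r\Big),
\]
which is at most $\kappa^c(0.97)^k$ when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
Let $\cP$ have no singletons. Suppose that it has $j$ blocks of size at least $3$, which contain $m\ge3j$ slots in total. Let $\cM_2$ be the matching formed by its other blocks, and let $c(\cP)$ be the number of cycles of $\Lambda(\cM_2)$.

In~\eqref{eq:ghat}, fix the part of $J$ that lies in the large blocks. This contributes zero unless what remains of these blocks is a matching $\cM_0$. In that case the sum over the rest of $J$ equals
\[
\pm\sum_{\cM'\subseteq\cM_2}(-1)^{|\cM_2\setminus\cM'|}g(\cM'\cup\cM_0,o)=\pm N^{-k}\sum_{\cM_1\subseteq\cM_0}\Phi_{\cM_2\cup\cM_1}(o).
\]
Thus $N^k\hat g(\cP,\cdot)$ is a signed sum of at most $4^m$ functions $\Phi_\cM$, where $\cM\supseteq\cM_2$ and $\Lambda(\cM)$ has at most $m+c(\cP)$ components. Given $o$, at most $N^kn^{j-m/2}d^m\prod_{B\in\cM_2}d_B$ pairs $(p,q)$ have partition $\cP$. Apply Lemma~\ref{lem:planch}, average over $o$, and use Lemma~\ref{lem:key}:
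\[
\ex L_k^2\le\frac{(0.97)^{2k}}{2^kk!}\sum_\cP n^{j-m/2}\kappa^{m+c(\cP)}.
\]
The large blocks can be chosen in at most $(2k)^m/j!$ ways. When the other slots are paired one at a time, at most one choice at each step closes a cycle. So the sum of $\kappa^{c(\cP)}$ over $\cM_2$ is at most $\prod_{i=1}^{k-m/2}(2i+\kappa)\le2^k(k-m/2)!\,(ek)^\kappa$. Now use $(k-m/2)!/k!\le(e/k)^{m/2}$ and $m/2-j\ge m/6$. For small $\eps$,
\[
\ex L_k^2\le(0.97)^{2k}(ek)^\kappa\sum_{j\ge0}\frac{k^j}{j!}\sum_{m\ge3j}\kappa^m\Big(\frac kn\Big)^{m/2-j}
\le2(0.97)^{2k}(ek)^\kappa e^{\kappa^3\sqrt\eps\,k}.
\]
Since $(0.97)^2<0.95$, the lemma follows.
\end{proof}

\section{Cycle Counting}\label{sec:count}

We now prove Theorem~\ref{thm:count}, assuming~\eqref{eq:ass}.

\paragraph{Step 1 -- high levels:}
Let $\tau$ be a uniformly random transposition of two out-points. Let $X_\tau(\sigma)$ count the placements contained in $\sigma$ that use neither point. Clearly $X_\tau(\sigma)=X_\tau(\sigma\tau)$. Given $\sigma$, the mean of $X_\tau$ is $\beta X$, where $\beta=(N-n)_2/(N)_2\to(1-1/d)^2$. A pair counted by $Y_k$ uses $n+k$ out-points, so
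\[
\ex(X_\tau-\beta X)^2=\sum_k\ex Y_k\left(\frac{(N-n-k)_2}{(N)_2}-\beta^2\right).
\]
The bracket is bounded, and it tends to zero when $k/n\to1-1/d$. By Lemma~\ref{lem:overlap}, the sum is $o(\ex X^2)$. The pairs $(\sigma,\tau)$ and $(\sigma\tau,\tau)$ have the same distribution, so the triangle inequality gives
\begin{equation}\label{eq:stable}
\ex\big(L(\sigma)-L(\sigma\tau)\big)^2=o(\ex L^2).
\end{equation}
Averaging over $\tau$ acts on the isotypic component of $\lambda$ as the scalar
\[
\frac1{N(N-1)}\sum_i\lambda_i(\lambda_i-2i+1)\le\frac{\lambda_1-1}{N-1}
\]
(see~\cite{DS}). Hence the left side of~\eqref{eq:stable} is at least $\sum_k\frac{2k}{N-1}\ex L_k^2$. With $\eps$ as in Lemma~\ref{lem:low}, it follows that $\sum_{k>\eps n}\ex L_k^2=o(\ex L^2)$. Together with that lemma and $L_0=1$, this yields
\begin{equation}\label{eq:tail}
\ex L^2=O(1),\qquad\limsup_{n\to\infty}\ex(L-L_{\le m})^2\le\kappa(0.95)^m,
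\end{equation}
for every fixed $m$, where $L_{\le m}=L_0+\dots+L_m$.

\paragraph{Step 2 -- reduction to short cycles:}
For an isomorphism type $O$ of oriented cycle, let $Z_O$ be the number of its copies in $D(\sigma)$. We include loops and both kinds of cycle of length two. Let $\mathbf Z_m$ be the vector of the $Z_O$ with length $|O|\le2m+1$.

The function $L_{\le m}$ is a linear combination of indicators that $\sigma$ contains $m$ given pairs. Like $L$, it is invariant under relabelling the vertices and the points within each vertex. So it is a linear combination of the numbers of copies in $D(\sigma)$ of multi-digraphs with $m$ arcs. These numbers are polynomials in the counts of connected multi-digraphs with at most $m$ arcs. Thus $L_{\le m}$ is determined by the multiset of rooted balls of radius $m$, with distances taken in the underlying graph.

A.a.s.\ no connected subgraph with at most $20m$ arcs has more arcs than vertices. On this event, the cycles of length at most $2m+1$ have disjoint unicyclic $2m$-neighbourhoods. By regularity, the multiset of balls is then determined by $n$ and $\mathbf Z_m$. So a.a.s.\ $L_{\le m}=h_n(\mathbf Z_m)$ for some function $h_n$. Let $h_n^T$ be its truncation to $[0,T]$, where $T$ is fixed. Then
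\[
\ex\big|L-\ex[L\mid\mathbf Z_m]\big|\le2\,\ex|L-h_n^T(\mathbf Z_m)|\le\frac{2\,\ex L^2}T+2\,\ex|L-L_{\le m}|+o(1).
\]
By~\eqref{eq:tail}, we conclude that
\begin{equation}\label{eq:cond}
\lim_{m\to\infty}\limsup_{n\to\infty}\ex\big|L-\ex[L\mid\mathbf Z_m]\big|=0.
\end{equation}

\paragraph{Step 3 -- Poisson limits:}
In the planted model, fix the placement. The remaining $N-n$ points of each sign are matched uniformly. Consider connected subgraphs of bounded size that consist of $j$ disjoint subpaths of $C$ (possibly single vertices) and $r$ of the random pairs. There are $O(n^j)$ candidates. Each is present with probability $1/(N-n)_r$, and has $r-j$ more arcs than vertices.

It follows that the planted mean of each $Z_O$ is bounded. Passing to a diagonal subsequence, we may assume that it converges, to $\mu_O$ say, for every $O$. In a joint factorial moment of the $Z_O$, tuples of cycles that intersect contribute $O(1/n)$. Vertex-disjoint tuples give the product of the means, up to $O(1/n)$. So the $Z_O$ converge to independent Poisson variables with means $\mu_O$.

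Moreover, $\mu_O>0$. Indeed, every vertex has at least $d-2\ge1$ unused points of each sign, and for either sign at least $n/2$ vertices have two. So there are $\Omega(n^{|O|})$ candidates for $O$ that consist of random pairs only.

The same argument, with no planted cycle, shows that for uniform $\sigma$ the $Z_O$ converge to independent Poisson variables $Z_O^\infty$ with means $\lambda_O>0$.

\paragraph{Step 4 -- end of the proof:}
The value $\ex[L\mid\mathbf Z_m=\mathbf z]$ is the ratio of the planted and uniform probabilities that $\mathbf Z_m=\mathbf z$. By Step~3, $\ex[L\mid\mathbf Z_m]$ converges in distribution to
\[
W^{(m)}=\prod_{|O|\le2m+1}\Big(\frac{\mu_O}{\lambda_O}\Big)^{Z_O^\infty}e^{\lambda_O-\mu_O}.
\]
The factors are independent and positive, with mean $1$. By~\eqref{eq:tail} and Fatou's lemma, the martingale $W^{(m)}$ has bounded second moments. It therefore converges to a limit $W$ with $\ex W=1$. The event $W=0$ is a tail event, so $W>0$ almost surely.

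By~\eqref{eq:cond}, $X/\ex X$ converges in distribution to $W$ along our subsequence. Every subsequence has a further subsequence of this kind. Hence, for any $\omega\to\infty$, a.a.s.\ $\ex X/\omega\le X\le\omega\,\ex X$. The same holds after conditioning on the absence of loops and parallel arcs. With~\eqref{eq:EX}, this proves Theorem~\ref{thm:count}, and so also Theorems~\ref{thm:4} and~\ref{thm:3}(a).\qed

\section{Final Comments}

For fixed $d\ge3$, an oriented Hamilton cycle appears in $\cR_{n,d}$ whenever its expected number of copies grows exponentially, however its turns are arranged. Our argument does not decide the case $d=3$ and $s=\alpha_*n+o(n)$, because of the factor $e^{o(n)}$ in Lemma~\ref{lem:entropy}. Does this window have width $O(\log n)$? We have also treated one orientation at a time. Montgomery's theorem~\cite{M} finds all orientations simultaneously in $\cD_{n,p}$, and it is natural to ask whether a.a.s.\ $\cR_{n,4}$ contains them all at once. Finally, in $\cR_{n,2}$ the first moment leaves open the orientations with a positive but at most logarithmic number of turns.

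\begin{thebibliography}{99}

\bibitem{CFM} C. Cooper, A. Frieze and M. Molloy, Hamilton cycles in random regular digraphs, \emph{Combin. Probab. Comput.} 3 (1994), 39--49.

\bibitem{D} P. Diaconis, \emph{Group Representations in Probability and Statistics}, Institute of Mathematical Statistics, 1988.

\bibitem{DS} P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 159--179.

\bibitem{FL} A. Ferber and E. Long, Packing and counting arbitrary Hamilton cycles in random digraphs, \emph{Random Structures Algorithms} 54 (2019), 499--514.

\bibitem{F1} A. Frieze, An algorithm for finding Hamilton cycles in random directed graphs, \emph{J. Algorithms} 9 (1988), 181--204.

\bibitem{F2} A. Frieze, Hamilton cycles in random graphs: a bibliography, arXiv:1901.07139.

\bibitem{FPP} A. Frieze, X. P\'erez-Gim\'enez and P. Pra\l{}at, On the existence of Hamilton cycles with a periodic pattern in a random digraph, \emph{Electron. J. Combin.} 27(4) (2020), P4.30.

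\bibitem{J2} S. Janson, The numbers of spanning trees, Hamilton cycles and perfect matchings in a random graph, \emph{Combin. Probab. Comput.} 3 (1994), 97--126.

\bibitem{J} S. Janson, Random regular graphs: asymptotic distributions and contiguity, \emph{Combin. Probab. Comput.} 4 (1995), 369--405.

\bibitem{KWB} D. Kunisky, A. S. Wein and A. S. Bandeira, Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio, arXiv:1907.11636.

\bibitem{McD} C. McDiarmid, Clutter percolation and random graphs, \emph{Math. Programming Stud.} 13 (1980), 17--25.

\bibitem{M} R. Montgomery, Spanning cycles in random directed graphs, arXiv:2103.06751.

\bibitem{RW1} R. W. Robinson and N. C. Wormald, Almost all cubic graphs are Hamiltonian, \emph{Random Structures Algorithms} 3 (1992), 117--125.

\bibitem{RW2} R. W. Robinson and N. C. Wormald, Almost all regular graphs are Hamiltonian, \emph{Random Structures Algorithms} 5 (1994), 363--374.

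\end{thebibliography}

\end{document}
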